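\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\cB}{\mathcal B^{\frac12,0}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Prandtl system with small analytic data]{Lifespan and decay of solutions to the Prandtl system with small analytic data}
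\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Paicu and Zhang on global existence and decay for the Prandtl system with small, tangentially analytic data. That theorem cannot be proved as stated, because it is false: we give arbitrarily small data which satisfy all its hypotheses and have no global solution. The original argument uses that $\int_0^\infty u\,dy$ stays zero, and the equation does not preserve this. We then prove what remains true by one short contraction argument. For the Prandtl system, data of size $\eta$ give a unique solution with decay rate $t^{-3/4}$ up to time $e^{c/\eta}$, and this lifespan is sharp. If the zero flux condition is enforced by a Lagrange multiplier, every conclusion of the original theorem holds globally under the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A fluid of small viscosity adjusts to a no-slip wall across a thin layer. In two dimensions, with a uniform outflow $\e f(t)$, Prandtl's model for this layer is
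\begin{equation}\label{P}
\left\{\begin{aligned}
&\p_tU+U\p_xU+V\p_yU-\p_y^2U=\e f'(t),\qquad (t,x,y)\in\R_+\times\R\times\R_+,\\
&\p_xU+\p_yV=0,\\
&U|_{y=0}=V|_{y=0}=0,\qquad \lim_{y\to\infty}U=\e f(t),\qquad U|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
The term $V\p_yU$ costs one derivative in $x$, which the diffusion does not restore. The linearized problem can be ill-posed in Sobolev spaces \cite{GD}, and large solutions can blow up \cite{EE,KVW}. Local solutions are known in two main settings.

\smallskip
$\bullet$ For data monotone in $y$, see Oleinik's theory \cite{OS} and the energy methods of \cite{AWXY,MW}.

$\bullet$ For analytic data, see \cite{SC,LCS}, and for Gevrey data, \cite{DG}. For small analytic data of size $\eta$ and a constant outflow, the lifespan was bounded below by $\eta^{-4/3}$ in \cite{ZZ} and by $\exp(\eta^{-1}/\log\eta^{-1})$ in \cite{IV}. Global existence for \eqref{P} is the main theorem of Paicu and Zhang \cite{PZ}.
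\smallskip

We recall their formulation. Let $\e\ge0$ and $f(0)=0$. Fix a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $m=(1-\chi)f'+f\chi''$. Write $U=u+U^s$ with $U^s=u^s+\e f\chi$, where
\begin{equation}\label{shear}
\p_tu^s-\p_y^2u^s=\e m,\qquad u^s|_{y=0}=\lim_{y\to\infty}u^s=0,\qquad u^s|_{t=0}=0 .
\end{equation}
Then \eqref{P} becomes
\begin{equation}\label{main}
\left\{\begin{aligned}
&\p_tu+(u+U^s)\p_xu+v\,\p_y(u+U^s)-\p_y^2u=0,\\
&\p_xu+\p_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=0,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
Set
\[
\w t=1+t,\qquad \Psi=\frac{y^2}{8\w t},\qquad \varphi=-\int_y^\infty u\,dy',\qquad G=u+\frac{y}{2\w t}\varphi .
\]
Fix $\delta>0$. With the Besov space $\cB$ of Section \ref{s2}, define
\begin{gather*}
\cE(a_0)=\bigl\|e^{\frac{y^2}8}e^{\delta|D_x|}a_0\bigr\|_{\cB},\qquad
|a|_t=\bigl\|e^{\Psi}e^{\frac\delta2|D_x|}a(t)\bigr\|_{\cB},\\
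\cN_t(a)=|a|_t+\Bigl(\int_{t/2}^t|\p_ya|_{t'}^2\,dt'\Bigr)^{\frac12}.
\end{gather*}
For $0<\gamma<1$, let $\cN_t^\gamma\le\cN_t$ be the same quantity with $\gamma\Psi$ in place of $\Psi$. We always assume that $f\in H^1(\R_+)$ and
\[
\cC_f=\int_0^\infty\w t^{\frac54}(|f|+|f'|)\,dt+\Bigl(\int_0^\infty\w t^{\frac72}(f^2+f'^2)\,dt\Bigr)^{\frac12}<\infty .
\]

Theorem 1.1 of \cite{PZ} has the hypotheses
\begin{equation}\label{hyp}
\begin{gathered}
u_0|_{y=0}=0,\qquad \int_0^\infty u_0\,dy=0,\qquad \cE(\varphi_0)+\cE(u_0)<\infty,\\
\cE(G_0)\le c_0,\qquad \e\le\e_0,
\end{gathered}
\end{equation}
with $c_0,\e_0$ small. It asserts that \eqref{main} has a unique global solution and that, with $T=\infty$ and $0<t<T$,
\begin{gather}
\sup_{t'<T}|u|_{t'}+\Bigl(\int_0^T|\p_yu|_{t'}^2\,dt'\Bigr)^{\frac12}\le C\cE(u_0),\label{E1}\\
\cN_t(u)\le C\w t^{-\frac34}\bigl(\cE(\varphi_0)+\cE(u_0)\bigr),\label{E2}\\
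\cN_t(G)+\cN^\gamma_t(u)\le C\w t^{-\frac54}\cE(G_0).\label{E3}
\end{gather}
Our first result shows that this assertion is false, already for $f\equiv0$. Solutions are understood in the sense of Definition \ref{sol}, which covers every solution satisfying \eqref{E1}.

\begin{thm}\label{T1}
Let $f\equiv0$. Suppose that $u_0$ is odd in $x$, that $\cE(u_0)<\infty$, and that $b_0=-\p_xu_0(0,\cdot)$ satisfies
\[
M=\int_0^\infty y\,b_0(y)\,dy>0 .
\]
If \eqref{main} has a solution on $[0,T]$, then
\[
T\le R_0^2\,e^{C/M},\qquad\text{where}\quad R_0^3=\frac2M\int_0^\infty y^4|b_0|\,dy
\]
and $C$ is an absolute constant. In particular there is no global solution.
\end{thm}

For a counterexample, take $h_0\in C_c^\infty(0,\infty)$ with $h_0\ge0$ and $\int h_0=1$, and let
\begin{equation}\label{ex}
\varphi_0=\eta\,xe^{-x^2}h_0(y),\qquad u_0=\eta\,xe^{-x^2}h_0'(y).
\end{equation}
For any $\delta$ and $c_0$, these data satisfy \eqref{hyp} once $\eta>0$ is small, and they have $M=\eta$.

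\begin{rmk}\label{gap}
The error in \cite{PZ} is at the start of the proof of Lemma 3.2. One has $\p_x\int_0^\infty u\,dy=v|_{y=0}-v|_{y=\infty}$. The last term is omitted there, and it is concluded that $\int_0^\infty u\,dy=0$, that is $\varphi|_{y=0}=0$, at all times. But \eqref{main} does not make $v$ vanish at infinity. For $f\equiv0$ the correct identity is
\[
\p_t\int_0^\infty u\,dy=-\p_yu|_{y=0}-\p_x\int_0^\infty u^2\,dy .
\]
Zero flux is lost even for the Dirichlet heat equation. In that case $\varphi$ solves the Neumann heat equation, and if it starts from $h_0$ it is positive at $y=0$ for every $t>0$. In the same way, Section 3 of \cite{PZ} requires both $u^s$ and its decaying primitive to vanish at the wall. The condition $\varphi|_{y=0}=0$ is also used in the Gevrey extension \cite{WWZ}; we do not study Gevrey solutions here.
\end{rmk}

One can keep the two zero flux conditions by paying with Lagrange multipliers. We call \emph{constrained system} the system obtained from \eqref{shear} and \eqref{main} by adding unknown terms $q^s(t)e^{-2\Psi}$ and $q(t,x)e^{-2\Psi}$ to the right-hand sides of the two evolution equations, and by requiring
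\begin{equation}\label{flux}
\int_0^\infty u^s\,dy=\int_0^\infty u\,dy=0\qquad\text{for all }t\ge0 .
\end{equation}
Our second result replaces the theorem of \cite{PZ}.

\begin{thm}\label{T2}
There are constants $c,C>0$, depending only on $\chi$, such that the following holds whenever
\[
0<\kappa:=\delta^{-1}\bigl(\cE(u_0)+\e\,\cC_f\bigr)\le c .
\]
\begin{itemize}
\item[(1)] The Prandtl system \eqref{shear}--\eqref{main} has a unique solution on $[0,T]$, where $T=e^{c/\kappa}-1$. It satisfies \eqref{E1} and, for $0<t<T$,
\[
\cN_t(u)\le C\w t^{-\frac34}\cE(u_0),\qquad
\cN_t(G)\le C\bigl(\w t^{-\frac74}+\kappa\w t^{-\frac34}\bigr)\cE(u_0).
\]
\item[(2)] If $\int_0^\infty u_0\,dy=0$, the constrained system has a unique global solution. It satisfies \eqref{E1} with $T=\infty$ and, for all $t>0$,
\[
\cN_t(u)+\cN_t(G)\le C\w t^{-\frac54}\cE(G_0).
\]
\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
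\item[(1)] For data of zero flux, Lemma \ref{LG} gives $\cE(G_0)\le\cE(u_0)\le\sqrt2\,\cE(G_0)$. So \eqref{hyp} implies $\kappa\le c$, and part (2) gives all of \eqref{E1}--\eqref{E3}, even with $\gamma=1$.

\item[(2)] A Prandtl solution which satisfies \eqref{flux}, as is taken for granted in \cite{PZ}, solves the constrained system with $q=q^s=0$. Part (2) therefore also recovers \eqref{E1}--\eqref{E3} as a priori estimates under that assumption. It is not a global existence theorem for \eqref{P}: for the data \eqref{ex}, Theorem \ref{T1} forces $q\not\equiv0$.

\item[(3)] For $f\equiv0$ and small $\eta$, the lifespan of the data \eqref{ex} lies between $e^{c'/\eta}$ and $e^{C'/\eta}$. So the time $T$ in part (1) is optimal up to the constant in the exponent, even under \eqref{hyp}.
\end{itemize}
\end{rmk}

\begin{rmk}
\begin{itemize}
\item[(1)] Both parts of Theorem \ref{T2} come from the same fixed point argument for $u$ alone. The only difference is that zero flux raises a Poincar\'e constant from $1$ to $\frac32$. We use no equation for $\varphi$ or $G$, no paraproducts, and no bootstrap on the radius of analyticity.

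\item[(2)] Gaussian weights were used for this problem in \cite{ZZ,IV,PZ}. The quantity $G$ is from \cite{PZ}, after a related one in \cite{IV}. The spectral treatment of the heat equation in self-similar variables is classical \cite{EK}. Gaining a derivative from a shrinking Fourier weight follows Chemin \cite{Ch}; a radius prescribed in advance appears in \cite{WWZ}, and mild solutions of the Prandtl system in \cite{SC,LCS}. Taking the supremum in time before the norm in frequency is in the spirit of \cite{CL,DLSS}.

\item[(3)] The proof of Theorem \ref{T1} combines three known ideas. The restriction to the axis $x=0$ is due to E and Engquist \cite{EE}. The control of the nonlocal term by a weighted Hardy inequality is due to Kukavica, Vicol and Wang \cite{KVW}. Both works treat large data. To reach small data we use the differential inequality in the scale of the test function of Ikeda and Sobajima \cite{IS}. It applies because $2$ is the critical Fujita exponent of the Dirichlet half-line.
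\end{itemize}
\end{rmk}

A word on notation. We write $a\lesssim b$ for $a\le Cb$ with $C$ depending at most on $\chi$, and $a\simeq b$ if also $b\lesssim a$. The Fourier transform acts on $x$ only and is normalized so that $\wh{ab}=\wh a*\wh b$. The symbols $\|\cdot\|$ and $(\cdot\,|\,\cdot)$ without subscript denote the norm and inner product of
\[
H=L^2\bigl(\R_+,e^{z^2/4}dz\bigr).
\]

\section{A convolution algebra and the functional framework}\label{s2}

Let $\Delta_k$ be the homogeneous dyadic blocks in $x$. The space $\cB$ consists of the $a=\sum_{k\in\Z}\Delta_ka$ for which
$\|a\|_{\cB}=\sum_k2^{k/2}\|\Delta_ka\|_{L^2(\R\times\R_+)}$ is finite. For a function $g$ of $\xi$, put
\[
\|g\|_X=\sum_{k\in\Z}2^{\frac k2}\|g\|_{L^2(I_k)},\qquad I_k=\{2^k\le|\xi|<2^{k+1}\}.
\]
By Plancherel's theorem,
\begin{equation}\label{Pl}
\|a\|_{\cB}\simeq\bigl\|\,\|\wh a(\xi,\cdot)\|_{L^2(\R_+)}\bigr\|_X .
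\end{equation}
We need one classical property of $X$ (compare \cite{Be}).

\begin{lem}\label{LX}
One has $\|g\|_{L^1}\lesssim\|g\|_X$ and $\|g*h\|_X\lesssim\|g\|_X\|h\|_X$.
\end{lem}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality on each $I_k$. Let $g_k=|g|\mathbf 1_{|\xi|\ge2^{k-1}}$, and define $h_k$ likewise. On $I_k$ we have $|g*h|\le g_k*|h|+|g|*h_k$, so
\[
\|g*h\|_{L^2(I_k)}\le\|g_k\|_{L^2}\|h\|_{L^1}+\|g\|_{L^1}\|h_k\|_{L^2}.
\]
It remains to note that $\sum_k2^{k/2}\|g_k\|_{L^2}\le\sum_j\|g\|_{L^2(I_j)}\sum_{k\le j+1}2^{k/2}\lesssim\|g\|_X$.
\end{proof}

\begin{Def}\label{sol}
Let $T<\infty$. A real function $u$ is a \emph{solution} of \eqref{main} on $[0,T]$ if, for some $r>0$,
\[
e^\Psi e^{r|D_x|}u\in L^\infty(0,T;\cB),\qquad e^\Psi e^{r|D_x|}\p_yu\in L^2(0,T;\cB),\qquad u|_{y=0}=0,
\]
and if the equation, with $v=-\int_0^y\p_xu\,dy'$, and the initial condition hold in the sense of distributions. For the constrained system we require \eqref{flux} and use only test functions $\zeta$ with $\int_0^\infty e^{-2\Psi}\zeta\,dy=0$, which eliminates the multiplier. The same definition applies to $u^s$, without the variable $x$. A \emph{global} solution is a solution on every $[0,T]$.
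\end{Def}

\section{Scheme of the proof of Theorem \ref{T2}}\label{s3}

All decay rates come from the following Poincar\'e inequalities.

\begin{lem}\label{LP}
Let $h,h'\in H$. Then
\begin{equation}\label{id}
\|h'\|^2=\|h'+\tfrac z2h\|^2+\tfrac12\|h\|^2 .
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $\|h'\|^2\ge\|h\|^2$ if $h(0)=0$;
\item[(b)] $\|h'\|^2\ge\frac32\|h\|^2$ if $\int_0^\infty h\,dz=0$;
\item[(c)] $\|h'\|^2\ge2\|h\|^2$ if $h(0)=0$ and $\int_0^\infty zh\,dz=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k=e^{z^2/8}h$ and $Q(k)=\int_0^\infty(|k'|^2+\frac{z^2}{16}|k|^2)\,dz$. Integration by parts gives
\begin{align*}
\|h'\|^2&=\int_0^\infty|k'-\tfrac z4k|^2dz=Q(k)+\tfrac14\|h\|^2,\\
\|h'+\tfrac z2h\|^2&=\int_0^\infty|k'+\tfrac z4k|^2dz=Q(k)-\tfrac14\|h\|^2,
\end{align*}
first for $h$ of bounded support and then, by truncation, in general. This proves \eqref{id}.

The Hermite functions $k_n=e^{z^2/8}\p_z^ne^{-z^2/4}$ form an orthogonal basis of $L^2(\R)$. They have the parity of $n$, and are eigenfunctions of $-\p_z^2+\frac{z^2}{16}$ with eigenvalues $\frac{2n+1}4$. Hence $\|h'\|^2\ge\frac{n+1}2\|h\|^2$ as soon as the odd or the even extension of $k$ lies in $H^1(\R)$ and is orthogonal to $k_0,\dots,k_{n-1}$. Use the odd extension with $n=1$ for (a), the even one with $n=2$ for (b), and the odd one with $n=3$ for (c).
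\end{proof}

The next lemma allows us to dispense with the equation for $G$.

\begin{lem}\label{LG}
For $h\in H$, let $\Gamma h=h-\frac z2\int_z^\infty h\,dz'$. Then $\|\Gamma h\|\le\|h\|$ and $\|(\Gamma h)'\|\le2\|h'\|$. If $\int_0^\infty h\,dz=0$, then also $\|h\|\le\sqrt2\,\|\Gamma h\|$.
\end{lem}

\begin{proof}
Let $\phi=-\int_z^\infty h\,dz'$. Applying \eqref{id} to $\phi$, first for $h$ of bounded support and then by density, we get
\[
\|h\|^2=\|\Gamma h\|^2+\tfrac12\|\phi\|^2 .
\]
This gives the first bound. With \eqref{id} it also gives $\|\phi\|\le\sqrt2\|h\|\le2\|h'\|$, and the second bound follows from $(\Gamma h)'=(h'+\frac z2h)+\frac12\phi$. If $\int_0^\infty h\,dz=0$, then $\phi(0)=0$, so $\|\phi\|\le\|h\|$ by Lemma \ref{LP}(a). This gives the third bound.
\end{proof}

We now pass to the self-similar variables
\[
\tau=\log\w t,\qquad z=\frac y{\sqrt{\w t}},\qquad (u,u^s,U^s)=\frac1{\w t}\,(w,w^s,S).
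\]
Then $G=\w t^{-1}\Gamma w$, and \eqref{main} reads
\begin{equation}\label{weq}
\p_\tau w-\p_z^2w-\frac z2\p_zw-w+N(w+S,w)=0,\qquad w|_{z=0}=0,\qquad w|_{\tau=0}=u_0,
\end{equation}
where
\[
N(p,w)=p\,\p_xw-\p_zp\int_0^z\p_xw\,dz' .
\]
By the Cauchy--Schwarz inequality, $\|h\|_{L^1}\le\pi^{1/4}\|h\|$. So for functions of $z$ with $p(0)=0$ we have $\|ph-p'\int_0^zh\|\le3\|p'\|\,\|h\|$. Consequently, if $p|_{z=0}=0$,
\begin{equation}\label{bil}
\begin{aligned}
\|\wh{N(p,w)}(\xi)\|&\le3\int_\R\|\p_z\wh p(\xi-\xi')\|\,|\xi'|\,\|\wh w(\xi')\|\,d\xi',\\
\|\wh{N(S,w)}(\xi)\|&\le3\|\p_zS\|\,|\xi|\,\|\wh w(\xi)\| .
\end{aligned}
\end{equation}

To treat both parts of Theorem \ref{T2} together, we set
\[
\begin{array}{lll}
\cH=H,&\mu=0&\text{in part (1)},\\[2pt]
\cH=\{h\in H:\int_0^\infty h\,dz=0\},&\mu=\frac12&\text{in part (2)}.
\end{array}
\]
Let $P$ be the orthogonal projection of $H$ onto $\cH$. In part (2) its kernel is spanned by $e^{-z^2/4}=e^{-2\Psi}$, so it removes the multipliers. Let $\cV=\{h\in\cH:h'\in H,\ h(0)=0\}$. The set $\cH\cap C_c^\infty(0,\infty)$ is dense in $\cH$ and in $\cV$: in part (2), approximate and then correct the integral with a fixed bump function.

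Let $A$ be the self-adjoint operator on $\cH$ defined by the closed form $\|h'\|^2-\|h\|^2$ on $\cV$. Thus $\|h'\|=\|(1+A)^{1/2}h\|$, and Lemma \ref{LP} says that
\[
A\ge\mu .
\]
Put $\omega(\tau)=(1+\tau^{-1/2})e^{-\mu\tau}$. For $h\in\cH$, the spectral theorem gives
\begin{gather}
\|e^{-\tau A}h\|\le e^{-\mu\tau}\|h\|,\qquad \|\p_ze^{-\tau A}h\|\le2\omega(\tau)\|h\|,\label{sg}\\
\int_0^\infty e^{-\frac32\tau}\|\p_ze^{-\tau A}h\|^2d\tau\le\|h\|^2 .\label{sg2}
\end{gather}
Indeed, for $\lambda\ge\mu$ one has $(1+\lambda)e^{-2\tau(\lambda-\mu)}\le1+\mu+\tau^{-1}$ and $1+\lambda\le\frac32+2\lambda$. We write
\[
\cD F(\tau)=\int_0^\tau e^{-(\tau-s)A}PF(s)\,ds .
\]

Suppose that $u$ has the regularity of Definition \ref{sol}, and zero flux in part (2). Let $F=N(w+S,w)$. By Lemma \ref{LX} and \eqref{bil}, for almost every $\xi$ we have $\wh w(\cdot,\xi)\in L^2_\tau(\cV)$ and $\wh F(\cdot,\xi)\in L^1_\tau(H)$. Since $\p_z^2+\frac z2\p_z=e^{-z^2/4}\p_ze^{z^2/4}\p_z$, testing \eqref{weq} against $e^{z^2/4}h$ shows that the equation means
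\[
\frac d{d\tau}(\wh w\,|\,h)+(\p_z\wh w\,|\,h')-(\wh w\,|\,h)=-(\wh F\,|\,h)\qquad\text{for all }h\in\cV .
\]
This is the weak form of $\p_\tau\wh w+A\wh w=-P\wh F$, whose only solution is given by Duhamel's formula. The same holds for $w^s$. In both parts, the problem is therefore equivalent to
\begin{equation}\label{mild}
w^s=\cD\bigl(\e\w t^2m\bigr),\qquad w=e^{-\tau A}u_0-\cD N(w+S,w).
\end{equation}
The first formula defines $u^s$. It is estimated in Section \ref{s4}.

\begin{prop}\label{PS}
For all $\tau>0$, one has $\|\p_zS(\tau)\|\lesssim\e\,\cC_f\,e^{-\mu\tau}$.
\end{prop}

The second equation is solved in Section \ref{s5}.

\begin{prop}\label{PE}
There is $c_1>0$ with the following property. Let $1\le L\le\infty$ and $\Omega=\int_0^L\omega\,d\tau$, and suppose that $\kappa\Omega\le c_1$. Then \eqref{mild} has a solution $w=e^{-\tau A}u_0-\cD F$ on $(0,L)$, where $F=N(w+S,w)$ satisfies
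\begin{equation}\label{maj}
e^{\frac\delta2|\xi|}\|\wh F(\tau,\xi)\|\le\kappa\,e^{-\mu\tau}\omega(\tau)g(\xi),\qquad
e^{\frac\delta2|\xi|}\|\p_z\wh{\cD F}(\tau,\xi)\|\le e^{-\mu\tau}g(\xi)
\end{equation}
for some $g$ with $\|g\|_X\lesssim\cE(u_0)$.
\end{prop}

Uniqueness needs no smallness, and is proved in Section \ref{s6}.

\begin{prop}\label{PU}
Each of the two systems has at most one solution on $[0,T]$ with given data.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $c=c_1/5$. In part (1), let $L=c/\kappa\ge1$, so that $\Omega=L+2\sqrt L\le3L$. In part (2), let $L=\infty$, so that $\Omega=2+\sqrt{2\pi}<5$. In both cases Proposition \ref{PE} applies. Enlarging $g$, we may assume that $e^{\delta|\xi|}\|\wh u_0(\xi)\|\le g(\xi)$.

It remains to return to the original variables. If $a=\w t^{-1}p(\tau,x,z)$, then by \eqref{Pl}
\begin{equation}\label{scal}
|a|_t\simeq\w t^{-\frac34}\bigl\|e^{\frac\delta2|\xi|}\|\wh p\|\bigr\|_X,\qquad
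|\p_ya|_t\simeq\w t^{-\frac54}\bigl\|e^{\frac\delta2|\xi|}\|\p_z\wh p\|\bigr\|_X .
\end{equation}
Since $\tau\ge t/\w t$, we have $1+\tau^{-1/2}\le2(\w t/t)^{1/2}$. Also $\int_{t/2}^tdt'/t'=\log2$. Hence, for $0\le\nu\le1$, a bound
\begin{equation}\label{crit}
e^{\frac\delta2|\xi|}\Bigl(\|\wh p\|+\frac{\|\p_z\wh p\|}{1+\tau^{-1/2}}\Bigr)\lesssim e^{-\nu\tau}g(\xi)
\end{equation}
implies $\cN_t(a)\lesssim\w t^{-\frac34-\nu}\cE(u_0)$. By Lemma \ref{LG}, if $p$ satisfies \eqref{crit}, so does $\Gamma p$.

By \eqref{sg}, \eqref{maj} and Lemma \ref{LP}(a), $w$ satisfies \eqref{crit} with $\nu=\mu$. Therefore
\[
\cN_t(u)+\cN_t(G)\lesssim\w t^{-\frac34-\mu}\cE(u_0).
\]
In part (2) we may replace $\cE(u_0)$ by $\cE(G_0)$, by Lemma \ref{LG}. Next, \eqref{scal}, Minkowski's inequality, \eqref{sg2} and \eqref{maj} give
\[
\Bigl(\int_0^T|\p_yu|_t^2\,dt\Bigr)^{\frac12}\lesssim
\Bigl\|e^{\frac\delta2|\xi|}\Bigl(\int_0^Le^{-\frac32\tau}\|\p_z\wh w\|^2d\tau\Bigr)^{\frac12}\Bigr\|_X\lesssim\|g\|_X .
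\]
This proves \eqref{E1}. So $u$ is a solution in the sense of Definition \ref{sol}, and it is unique by Proposition \ref{PU}.

Finally we prove the finer bound for $G$ in part (1). Both $A$ and $\Gamma$ annihilate $ze^{-z^2/4}$. Let $\Pi$ be the projection onto the orthogonal complement of this function. Then $\Pi$ commutes with $A$, and $\Gamma=\Gamma\Pi$. By Lemma \ref{LP}(c), the bounds \eqref{sg} hold on the range of $\Pi$ with $1$ in place of $\mu$. Thus $\Pi e^{-\tau A}u_0$ satisfies \eqref{crit} with $\nu=1$. Moreover, by \eqref{maj},
\[
e^{\frac\delta2|\xi|}\|\p_z\Pi\wh{\cD F}\|\le2\kappa g\int_0^\tau\bigl(1+(\tau-s)^{-\frac12}\bigr)e^{-(\tau-s)}\bigl(1+s^{-\frac12}\bigr)ds\lesssim\kappa g,
\]
so $\kappa^{-1}\Pi\cD F$ satisfies \eqref{crit} with $\nu=0$. Applying $\Gamma$ to these two terms gives the bound.
\end{proof}

\section{The decay estimate of the shear flow}\label{s4}

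\begin{proof}[Proof of Proposition \ref{PS}]
Let $F=e^{\mu\tau}P(\e\w t^2m)$. Since $m$ vanishes for $y\ge2$ and $\mu\le\frac12$, we have $\|F\|\lesssim\e\w t^{9/4}(|f|+|f'|)$. As $d\tau=dt/\w t$, this gives
\[
\|F\|_{L^1_\tau(H)}+\|F\|_{L^2_\tau(H)}\lesssim\e\,\cC_f .
\]
Let $p=e^{\mu\tau}w^s=\int_0^\tau e^{-(\tau-s)(A-\mu)}F(s)\,ds$. Then $\|p\|\le\|F\|_{L^1_\tau(H)}$. For $\lambda\ge0$ and scalar functions $a$, the Cauchy--Schwarz inequality gives $\lambda\bigl|\int_0^\tau e^{-(\tau-s)\lambda}a\,ds\bigr|^2\le\frac12\int_0^\tau|a|^2ds$. So $\|(A-\mu)^{1/2}p\|\le\|F\|_{L^2_\tau(H)}$ by the spectral theorem, and
\[
\|\p_zp\|^2=\|(A-\mu)^{\frac12}p\|^2+(1+\mu)\|p\|^2\lesssim(\e\,\cC_f)^2 .
\]
The rest of $S$ is $\e\w tf\chi$. Since $f(t)^2\le\int_t^\infty(f^2+f'^2)\,dt'\le\w t^{-7/2}\cC_f^2$, it satisfies
\[
\|\p_z(\e\w tf\chi)\|\lesssim\e\w t^{\frac54}|f(t)|\le\e\,\cC_f\,e^{-\tau/2}.\qedhere
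\]
\end{proof}

\section{The analytic estimate of $w$}\label{s5}

Here we prove Proposition \ref{PE}. We prescribe the radius of analyticity
\[
\rho(\tau)=\frac{3\delta}4-\frac\delta{4\Omega}\int_0^\tau\omega(s)\,ds\ \in\Bigl[\frac\delta2,\frac{3\delta}4\Bigr],\qquad 0<\tau<L .
\]
Unknowns $w$ and source terms $F$ are measured at each frequency by
\begin{align*}
\{w\}(\xi)&=\esssup_{0<\tau<L}\ e^{\rho(\tau)|\xi|}\Bigl(e^{\mu\tau}(1+\delta|\xi|)\|\wh w(\tau,\xi)\|+\frac{\|\p_z\wh w(\tau,\xi)\|}{\omega(\tau)}\Bigr),\\
[F](\xi)&=\esssup_{0<\tau<L}\ e^{\rho(\tau)|\xi|}\,e^{\mu\tau}\,\frac{\|\wh F(\tau,\xi)\|}{\omega(\tau)} .
\end{align*}
From \eqref{bil}, the inequality $|\xi|\le|\xi-\xi'|+|\xi'|$ and Proposition \ref{PS}, we read off
\begin{equation}\label{N}
[N(p,w)]\le3\delta^{-1}\{p\}*\{w\},\qquad [N(S,w)]\lesssim\delta^{-1}\e\,\cC_f\,\{w\}.
\end{equation}
The derivative lost in $N$ is regained by $\cD$, at the price of a factor $\Omega$.

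\begin{lem}\label{LD}
One has $\{e^{-\tau A}u_0\}\lesssim e^{\delta|\xi|}\|\wh u_0\|$ and, for every $\tau\in(0,L)$,
\begin{equation}\label{D}
e^{\rho(\tau)|\xi|+\mu\tau}\Bigl((1+\delta|\xi|)\|\wh{\cD F}\|+\|\p_z\wh{\cD F}\|\Bigr)\lesssim\Omega\,[F].
\end{equation}
In particular $\{\cD F\}\lesssim\Omega\,[F]$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{sg} and $\rho\le\frac34\delta$. Next, by \eqref{sg} and the identity $\omega=-\frac{4\Omega}\delta\rho'$,
\[
e^{\rho(\tau)|\xi|+\mu\tau}\|\wh{\cD F}\|\le[F]\int_0^\tau e^{-(\rho(s)-\rho(\tau))|\xi|}\omega(s)\,ds\le[F]\min\Bigl(\Omega,\frac{4\Omega}{\delta|\xi|}\Bigr).
\]
Using \eqref{sg} again, and that $\rho$ decreases,
\[
e^{\rho(\tau)|\xi|+\mu\tau}\|\p_z\wh{\cD F}\|\le2[F]\int_0^\tau\bigl(1+(\tau-s)^{-\frac12}\bigr)\omega(s)\,ds .
\]
The last integral is at most
\[
2\Omega+\int_{(\tau-1)_+}^\tau(\tau-s)^{-\frac12}\bigl(1+s^{-\frac12}\bigr)ds\le2\Omega+2+\pi,
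\]
and $\Omega\ge1$ because $L\ge1$. This proves \eqref{D}. The last assertion follows since $e^{-\mu\tau}\le\omega(\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PE}]
Let $\cY$ be the Banach space of real $w$ such that $\wh w:(0,L)\times\R\to\cV$ is measurable and $\|w\|_\cY=\|\{w\}\|_X$ is finite. Let $\mathcal Tw=e^{-\tau A}u_0-\cD N(w+S,w)$. By Lemma \ref{LD}, $\|\mathcal T0\|_\cY\le C_0\cE(u_0)$ for some constant $C_0$.

Take $w_1,w_2$ in the closed ball of radius $2C_0\cE(u_0)$, and put $d=w_1-w_2$. Then
\begin{equation}\label{diff}
N(w_1+S,w_1)-N(w_2+S,w_2)=N(w_1+S,d)+N(d,w_2).
\end{equation}
By \eqref{N} and Lemma \ref{LX},
\begin{equation}\label{lip}
\bigl\|[N(w_1+S,w_1)-N(w_2+S,w_2)]\bigr\|_X\lesssim\kappa\|d\|_\cY .
\end{equation}
By Lemma \ref{LD}, $\mathcal T$ has Lipschitz constant at most $C\kappa\Omega$ on the ball, and this is at most $\frac12$ if $c_1$ is small. So $\mathcal T$ maps the ball into itself and has a fixed point $w$.

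Taking $w_1=w$ and $w_2=0$ in \eqref{lip} gives $\|[F]\|_X\lesssim\kappa\,\cE(u_0)$. By \eqref{D} and $\Omega\le c_1/\kappa$, both bounds in \eqref{maj} hold with $g=C\kappa^{-1}[F]$.
\end{proof}

\section{The uniqueness of solutions}\label{s6}

\begin{proof}[Proof of Proposition \ref{PU}]
Let $w_1,w_2$ be two solutions, both as in Definition \ref{sol} with radius $2r$, and let $d=w_1-w_2$. By \eqref{mild}, $d=-\cD F$, where $F$ is the right-hand side of \eqref{diff}. For $\sigma\ge0$ write $\|a\|_\sigma=\int_\R e^{\sigma|\xi|}\|\wh a(\xi)\|\,d\xi$. By Lemma \ref{LX},
\[
\beta=3\bigl(\|\p_zw_1\|_r+\|\p_zS\|\bigr)\in L^2_\tau,\qquad K=3\esssup_\tau\|\p_xw_2\|_r<\infty .
\]
Choose $\ell>0$ so small that $2K\int_0^\ell\omega\le\frac14$ and that $2\int\beta\le r$ over every interval of length $\ell$. On $[0,\ell]$ put $\sigma(\tau)=r-2\int_0^\tau\beta\in[0,r]$. By \eqref{bil},
\[
J:=\int_0^\ell\|F\|_{\sigma(\tau)}\,d\tau\le\int_0^\ell\bigl(\beta\|\p_xd\|_{\sigma(\tau)}+K\|\p_zd\|_{\sigma(\tau)}\bigr)d\tau<\infty .
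\]
Insert $d=-\cD F$ on the right and use \eqref{sg}. For all $s\in[0,\ell]$ and $\xi\in\R$,
\[
\int_s^\ell\bigl(\beta(\tau)|\xi|+2K\omega(\tau-s)\bigr)e^{-(\sigma(s)-\sigma(\tau))|\xi|}\,d\tau\le\frac12+\frac14 .
\]
Fubini's theorem therefore gives $J\le\frac34J$. So $F$ and $d$ vanish on $[0,\ell]$. We repeat the argument on $[\ell,2\ell]$, and so on.
\end{proof}

\section{The upper bound on the lifespan}\label{s7}

This section proves Theorem \ref{T1}. It does not use Theorem \ref{T2}. We work with the weight
\[
\psi(y)=\frac y{1+y^3},\qquad \psi''(y)=\frac{6y^5-12y^2}{(1+y^3)^3},\qquad \psi_R(y)=R\,\psi\Bigl(\frac yR\Bigr).
\]

\begin{lem}\label{LH}
Let $b\in L^1\cap L^2(\R_+)$ be real, and let $B=\int_0^yb\,dy'$. For every $R>0$,
\[
\int_0^\infty\psi_R''B^2\,dy\le3\int_0^\infty\psi_R\,b^2\,dy .
\]
\end{lem}

\begin{proof}
By scaling we may take $R=1$. Expand the square below and integrate the term containing $2bB=(B^2)'$ by parts:
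\[
0\le3\int_0^\infty\psi\Bigl(b-\frac{y^2B}{1+y^3}\Bigr)^2dy
=3\int_0^\infty\psi\,b^2\,dy-\int_0^\infty\frac{6y^5-9y^2}{(1+y^3)^3}B^2\,dy .
\]
The last fraction is at least $\psi''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the equation on the axis.} Since $f\equiv0$, we have $U^s=0$. If $u$ is a solution on $[0,T]$, then $-u(t,-x,y)$ is a solution with the same data. By Proposition \ref{PU}, $u$ is odd in $x$, so $u$ and $\p_yu$ vanish at $x=0$.

By Definition \ref{sol} and Lemma \ref{LX}, every $x$-derivative of $e^\Psi u$ lies in $L^\infty_t(C_b(\R_x;L^2_y))$, and every $x$-derivative of $e^\Psi\p_yu$ lies in $L^2_t(C_b(\R_x;L^2_y))$. We may therefore differentiate \eqref{main} in $x$ and set $x=0$. The functions $b=-\p_xu|_{x=0}$ and $B=v|_{x=0}=\int_0^yb\,dy'$ satisfy
\begin{equation}\label{b}
\p_tb-\p_y^2b=b^2-B\,\p_yb=2b^2-\tfrac12\p_y^2(B^2),\qquad b|_{y=0}=0,\qquad b|_{t=0}=b_0 .
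\end{equation}

\emph{Step 2: testing at scale $R$.} We may assume that $T>R_0^2$. For $R_0\le R\le\sqrt T$, let
\[
\zeta_R(t,y)=\Bigl(1-\frac{t^2}{R^4}\Bigr)_+\psi_R(y),\qquad Y(R)=\iint\zeta_R\,b^2,
\]
where double integrals are over $0<t<R^2$, $y>0$. Multiply \eqref{b} by $\zeta_R$ and integrate by parts. There are no boundary terms at $y=0$, since $b$, $B$ and $\psi_R$ vanish there. There are none at infinity, since $b$ has Gaussian decay, $B$ is bounded and $\psi_R'\to0$. We obtain
\[
\int_0^\infty\psi_Rb_0\,dy+\iint\Bigl(2\zeta_Rb^2-\frac12B^2\,\p_y^2\zeta_R\Bigr)=-\iint b\,(\p_t+\p_y^2)\zeta_R .
\]
Since $|\psi_R(y)-y|\le y^4/R^3$, the first term is at least $M/2$, by the choice of $R_0$. By Lemma \ref{LH}, the second is at least $Y(R)/2$. Thus
\begin{equation}\label{test}
M+Y(R)\le2\iint|b|\,\bigl|(\p_t+\p_y^2)\zeta_R\bigr| .
\end{equation}

\emph{Step 3: a differential inequality in $R$.} For $0<t<R^2$, let
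\[
\theta_R=R\,\p_R\zeta_R=\frac{4t^2}{R^4}\psi_R+\Bigl(1-\frac{t^2}{R^4}\Bigr)\frac{3y^4/R^3}{(1+y^3/R^3)^2}>0 .
\]
The function $Y$ is Lipschitz, and $RY'(R)=\iint\theta_Rb^2$. By \eqref{test} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ode}
\bigl(M+Y(R)\bigr)^2\le4\Lambda\,RY'(R),\qquad\text{where}\quad\Lambda=\iint\frac{|(\p_t+\p_y^2)\zeta_R|^2}{\theta_R}.
\end{equation}
The number $\Lambda$ does not depend on $R$. Indeed, under $(t,y)\mapsto(R^2t,Ry)$ the numerator, the denominator and the measure scale as $R^{-2}$, $R$ and $R^3$. Taking $R=1$ and using $\frac{(a_1+a_2)^2}{d_1+d_2}\le\frac{a_1^2}{d_1}+\frac{a_2^2}{d_2}$, we find
\[
\Lambda\le\int_0^\infty\Bigl(\frac y{1+y^3}+\frac{12(y^3-2)^2}{(1+y^3)^4}\Bigr)dy<\infty .
\]
Integrating \eqref{ode} now gives
\[
\frac1{4\Lambda}\log\frac{\sqrt T}{R_0}\le\int_{R_0}^{\sqrt T}\frac{Y'(R)\,dR}{(M+Y(R))^2}\le\frac1M,
\]
that is, $T\le R_0^2\,e^{8\Lambda/M}$.
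\end{proof}

\end{document}
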